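# The Complexity of Geometric Embeddability in Every Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *geometric embedding* of a simplicial complex maps its faces to straight simplices in $\mathbb R^d$ that meet only in common faces. We write $\mathrm{GEM}_{k\to d}$ for the problem of deciding whether a $k$-dimensional complex has such an embedding. Abrahamsen, Kleist and Miltzow proved that this problem is $\exists\mathbb R$-complete for $d\ge3$ and $k\in\{d-1,d\}$, and conjectured the same whenever $\max\{3,k\}\le d\le 2k$. We prove this conjecture. In particular, it is $\exists\mathbb R$-complete to decide whether a 2-complex embeds geometrically in $\mathbb R^4$. Hardness also holds in the metastable range, where piecewise linear embeddability is decidable in polynomial time. The proof constructs a complex of constant size that behaves like a pair of opposite halfspaces, although its dimension is only half that of the ambient space.

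**Keywords:** Simplicial complex · geometric embedding · geometric hypergraph · halfspace · linking number · existential theory of the reals.

## 1 Introduction

Simplicial complexes are the hypergraphs that are closed under taking subsets. They are the usual way to describe a shape to a computer. The most direct way to draw one is to choose a point for each vertex and to fill in every face by a convex hull. It is natural to ask when this can be done without self-intersections.

As a first example, consider a graph. In $\mathbb R^3$, any generic choice of points works. In $\mathbb R^2$, a good choice exists exactly if the graph is planar, by Fáry's theorem, and this is easy to test. Now consider a complex made of triangles. In $\mathbb R^5$, any generic choice works again. In $\mathbb R^4$, two triangles can cross in a point, just as two segments can in the plane. One might therefore hope for an analogue of planarity testing. We show that the problem is instead as hard as solving arbitrary systems of polynomial equations over the reals.

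**Problem Definition.** A *complex* is a finite family of sets, its *faces*, that is closed under taking subsets. A *$j$-face* has $j+1$ vertices, and a *$k$-complex* is a complex whose largest faces are $k$-faces. A placement of the vertices of a complex $K$ in $\mathbb R^d$ extends to a map $|K|\to\mathbb R^d$ that is affine on every face. The placement is a *geometric embedding* if this map is injective. For fixed $k$ and $d$, the problem $\mathrm{GEM}_{k\to d}$ asks whether a given $k$-complex has a geometric embedding in $\mathbb R^d$. A *piecewise linear (PL) embedding* is a geometric embedding of some subdivision.

### 1.1 Results

The answer is always negative for $k>d$ and always positive for $d>2k$. For $d\le2$, the problem can be solved in polynomial time, see [1]. Abrahamsen, Kleist and Miltzow [1] proved $\exists\mathbb R$-completeness for $d\geq 3$ and $k\in\{d-1,d\}$, and conjectured it for all remaining pairs. To our knowledge, not even NP-hardness was known for any pair with $k\le d-2$.

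**Theorem 1.** *For all $d\ge4$ and $d/2\le k\le d$, the problem $\mathrm{GEM}_{k\to d}$ is $\exists\mathbb R$-complete.*

Together with the case $d=3$ from [1], this determines the complexity for all pairs.

**Corollary 1.** *The problem $\mathrm{GEM}_{k\to d}$ is $\exists\mathbb R$-complete if $\max\{3,k\}\le d\le2k$, and it is in $\mathsf P$ otherwise.*

The hardness does not come from a topological obstruction, nor from mixing faces of different dimensions. A complex is *pure* if all its maximal faces have the same size.

**Theorem 2.** *For $k$ and $d$ as in Theorem 1, the problem $\mathrm{GEM}_{k\to d}$ remains $\exists\mathbb R$-hard under either of the following restrictions:*

1. *the input is promised to have a PL embedding in $\mathbb R^d$;*
2. *the input is pure.*

**Organization.** Section 1.3 outlines the argument. Section 2 proves membership in $\exists\mathbb R$, and Section 3 collects the known results that we use. We build our gadget in Section 4. Theorems 1 and 2 are proved in Sections 5 and 6.

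### 1.2 Related work

**The Existential Theory of the Reals.** The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP. Many of its geometric complete problems go back to the work of Mnëv [10] and Shor [15] on pseudoline arrangements. The compendium [12] gives a survey.

**Piecewise Linear Embeddings.** Matoušek, Tancer and Wagner [9] showed that PL embeddability of $k$-complexes in $\mathbb R^d$ is NP-hard for $d\ge4$ and $(2d-2)/3\le k\le d$. They also showed that it is in $\mathsf P$ for $d=2k\ge6$. Čadek, Krčál and Vokřínek [6] extended the latter result to the *metastable range* $d\ge 3(k+1)/2$. By Theorem 1, there is no such tractable range for geometric embeddings with $d\le 2k$, unless $\mathsf P=\exists\mathbb R$.

**Geometric Embeddings.** Brehm [4] found a triangulated Möbius strip with no geometric embedding in $\mathbb R^3$. Brehm and Sarkaria [5] separated PL from geometric embeddability in higher dimensions, including $d=2k$. The closest earlier work is [1]. It concerns codimension at most one, where a complex can enclose a region and thereby confine a vertex. In codimension at least two, the complement of a complex is connected, so a different mechanism is needed.

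**Geometric Hypergraphs.** Bertschinger, El Maalouly, Kleist, Miltzow and Weber [2], building on Tanenbaum, Goodrich and Scheinerman [16], proved $\exists\mathbb R$-completeness of recognizing hypergraphs defined by halfspaces and by translates of certain convex sets. Their work supplies both the problem that we reduce from and the plan of our reduction.### 1.3 Overview of Proof Techniques

The key idea of [2] is to simulate a hyperplane by two twin objects that face in opposite directions. From any representation, a true hyperplane is recovered as a separator of the twins. Conversely, after a suitable affine stretching, the twins imitate the two sides of a given hyperplane as closely as needed.

We carry this out with an $m$-complex $M$ in $\mathbb R^{2m}$. The twins are two vertices $v^+$ and $v^-$ of $M$. An outside point can be attached to either of them by a few $m$-faces. We show that in every embedding, a hyperplane spanned by vertices of $M$ separates the points attached to $v^+$ from those attached to $v^-$.

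To obtain this hyperplane, we force certain spheres in $M$ to be linked. The tool for this goes back to van Kampen [8], and was used in the same role in [7, 9, 13]. Two linked spheres cannot be separated by a hyperplane. This gives a not-all-equal condition on the sides of three vertices, and a small system of such conditions determines the sides that we need.

For the converse, we draw $M$ with $v^+$ and $v^-$ near opposite points at infinity. A tiny, flattened copy of this drawing accepts any given points on the two sides of a hyperplane. We use one copy per hyperedge. The whole complex then lies close to a straight-line drawing of the incidence graph of the hypergraph, so different copies do not interfere.

## 2 Membership

Points in $\mathbb R^d$ are in *general position* if any $d+1$ or fewer of them are affinely independent. The following observation is standard.

**Lemma 1.** *A placement of the vertices of $K$ is a geometric embedding if and only if any two disjoint faces have disjoint convex hulls. In particular, a sufficiently small perturbation of a geometric embedding is a geometric embedding. For an $m$-complex placed in general position in $\mathbb R^{2m}$, it suffices to check pairs of disjoint $m$-faces.*

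*Proof.* The condition is clearly necessary. Suppose that two different points of $|K|$ have the same image. The difference of their barycentric coordinates is a nontrivial affine dependence. Its positive and negative supports are disjoint faces whose convex hulls intersect. This proves sufficiency.

Disjointness of convex hulls is an open condition, which gives the second statement. For the third, any other pair of faces has at most $2m+1$ vertices in total, and these are affinely independent. ∎

**Lemma 2.** *The problem $\mathrm{GEM}_{k\to d}$ is contained in $\exists\mathbb R$.*

*Proof.* Introduce variables for the coordinates of the vertices. For each pair of disjoint nonempty faces, introduce variables for an affine function, and require it to be positive on the vertices of one face and negative on those of the other. This system has polynomial size. By Lemma 1, it is solvable exactly if a geometric embedding exists. ∎

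## 3 Halfspaces and Linked Spheres

A hypergraph $H=(V,E)$ is *representable by halfspaces in $\mathbb R^n$* if its vertices can be placed in $\mathbb R^n$ so that, for each $e\in E$, some halfspace contains exactly the vertices of $e$.

**Theorem 3 ([16], [2]).** *For every fixed $n\ge2$, deciding representability by halfspaces in $\mathbb R^n$ is $\exists\mathbb R$-complete.*

From now on, fix $m\ge2$, and let $S$ be the unit sphere in $\mathbb R^{2m+1}$. We identify $\mathbb R^{2m}$ with the open upper hemisphere by $x\mapsto(x,1)/\|(x,1)\|$. Points of the equator then correspond to directions in $\mathbb R^{2m}$. The *hull* of a finite set in an open hemisphere is the intersection of $S$ with the convex cone that it spans. For points of $\mathbb R^{2m}$, this is the ordinary convex hull.

All chains have coefficients in $\mathbb Z/2$. For a vertex set $\sigma$, the symbol $\partial\sigma$ denotes both the complex of its proper subsets and the corresponding cycle.

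An $(m-1)$-cycle $a$ and an $m$-cycle $b$ with disjoint supports in $S$ have a *linking number* $\operatorname{lk}(a,b)\in\mathbb Z/2$. We use the following classical facts, see for example [14].

- **(L1)** The linking number is the parity of the number of intersection points of one cycle with a transversal chain bounded by the other. It does not change under small perturbations.
- **(L2)** If $a+a'$ bounds a chain that avoids $b$, then $\operatorname{lk}(a,b)=\operatorname{lk}(a',b)$. In particular, cycles in opposite open hemispheres have linking number $0$.
- **(L3)** If $b$ is an embedded $m$-sphere in $\mathbb R^{2m}$, then two $(m-1)$-cycles in $\mathbb R^{2m}\setminus b$ with the same linking number with $b$ are homologous in $\mathbb R^{2m}\setminus b$. This is a case of Alexander duality.

Let $\sigma_0$ and $\rho$ be disjoint sets of $m+1$ and $m+2$ vertices, respectively. Let $G$ be the complex of all subsets of $\sigma_0\cup\rho$ with at most $m+1$ elements, except for $\sigma_0$ itself. The next lemma is known, compare [7, 9].

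**Lemma 3.** *The complex $G$ has a geometric embedding in $\mathbb R^{2m}$. Every topological embedding of $G$ in $S$ satisfies $\operatorname{lk}(\partial\sigma_0,\partial\rho)=1$.*

*Proof.* Realize $\sigma_0$ and $\rho$ as simplices in complementary subspaces of $\mathbb R^{2m+1}$, with both barycenters at the origin. The proper faces of their convex hull are spanned by the sets that contain neither $\sigma_0$ nor $\rho$. Hence a Schlegel diagram of this polytope contains a geometric embedding of $G$.

For the second claim, we use van Kampen's theorem [8]: for every generic PL map of the $m$-skeleton of a $(2m+2)$-simplex to $\mathbb R^{2m}$, the number of intersection points, summed over all unordered pairs of disjoint $m$-faces, is odd.

An embedding of $G$ misses a point of $S$, so we may regard it as an embedding in $\mathbb R^{2m}$. Approximate it by a generic PL map so closely that disjoint faces stay disjoint and the linking number is unchanged. Extend this map generically over $\sigma_0$. The only intersections counted by the theorem are those of $\sigma_0$ with $\partial\rho$, and (L1) gives the claim. ∎

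## 4 The Separator Gadget

The named vertices of the gadget are:

- the $m+2$ vertices of $\rho$;
- a set $Y=\{y_1,\dots,y_{m-2}\}$, which is empty for $m=2$;
- eight vertices $z_1,\dots,z_8$;
- the twins $v^+$ and $v^-$.

Let $\mathcal T_0$ consist of the triples $\{z_i,z_j,z_l\}$ that contain exactly one pair with consecutive indices. Set

$$T^+=\{z_1,z_3,v^+\},\qquad T^-=\{z_2,z_4,v^-\},\qquad \mathcal T=\mathcal T_0\cup\{T^+,T^-\}.$$

For $T\in\mathcal T$, the set $\sigma_T=Y\cup T$ has $m+1$ vertices. The triples are chosen for the following property.

**Lemma 4.** *Color $z_1,\dots,z_8$ with two colors so that no triple of $\mathcal T_0$ is monochromatic. Then $z_1,z_3$ have one color and $z_2,z_4$ have the other.*

*Proof.* Suppose that $z_i$ and $z_{i+1}$ have the same color for some $i\in\{1,2,3\}$. For every $j\notin\{i-1,i,i+1,i+2\}$, the triple $\{z_i,z_{i+1},z_j\}$ is in $\mathcal T_0$, so $z_j$ has the other color. If $i\le2$, then $\{z_5,z_6,z_8\}$ is monochromatic. If $i=3$, then $\{z_1,z_6,z_7\}$ is monochromatic. Both triples are in $\mathcal T_0$, a contradiction. ∎

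We also need a way to exchange one vertex of a sphere for another. For a set $\beta$ of $m$ vertices and two further vertices $u,v$, define the $m$-chain

$$D(\beta;u,v)=\sum_{b\in\beta}\bigl((\beta\setminus\{b\})\cup\{u,v\}\bigr).$$

In its boundary, the faces containing both $u$ and $v$ cancel in pairs. Hence

$$\partial D(\beta;u,v)=\partial(\beta\cup\{u\})+\partial(\beta\cup\{v\}).\tag{1}$$

We apply this to $\beta^+=Y\cup\{z_1,z_3\}$ and $\beta^-=Y\cup\{z_2,z_4\}$.

Let $q^+$ and $q^-=-q^+$ be the points of the equator that correspond to the positive and negative direction of the second coordinate axis.

**Lemma 5.** *There is an $m$-complex $M$ that contains $\partial\rho$ and $\partial\sigma_T$ for all $T\in\mathcal T$, and that has the following properties.*

**(a)** *Every topological embedding of $M$ in $S$ satisfies $\operatorname{lk}(\partial\sigma_T,\partial\rho)=1$ for all $T\in\mathcal T$.*

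**(b)** *The vertices can be placed with $v^\pm$ at $q^\pm$ and all others in $\mathbb R^{2m}$, so that every face is linearly independent in $\mathbb R^{2m+1}$ and disjoint faces have disjoint hulls.*

*Proof.* We first place the spheres so that they are linked. We then add faces that force the linking, and finally turn the crossings of these faces into vertices.

*Step 1: Placing the spheres.* Write the points of $\mathbb R^{2m}$ as $(x,s,t)\in\mathbb R^2\times\mathbb R^{m-2}\times\mathbb R^m$. The subspace $A=\{x_2=0,\ s=0\}$ has dimension $m+1$. Place $\rho$ as a full-dimensional simplex in $A$ that has the origin in its relative interior and meets the $x_1$-axis in $[-2,2]$.

Define points of the plane by $\zeta_i=(-1)^i(2i-5,\,1)$ for $i=1,\dots,8$. In particular,

$$\zeta_1=(3,-1),\quad\zeta_2=(-1,1),\quad\zeta_3=(-1,-1),\quad\zeta_4=(3,1).$$

Let $\mathbf b_1,\dots,\mathbf b_{m-2}$ be the standard basis of $\mathbb R^{m-2}$, and let $\mathbf 1$ be its sum. Place

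$$y_j=(0,\mathbf b_j,0),\qquad z_i=\bigl((m-1)\zeta_i,\,-\mathbf 1,\,0\bigr),\qquad v^\pm=q^\pm.$$

Let $T\in\mathcal T_0$, and consider a point of $\partial\sigma_T\cap A$. The equation $s=0$ says that the weight of each $y_j$ equals the total weight of $T$. All these weights are therefore $1/(m-1)$. Since the point lies on $\partial\sigma_T$, it uses at most two vertices $z_i,z_j$ of $T$, and its $x$-coordinate lies on the segment $\zeta_i\zeta_j$.

If $i$ and $j$ have the same parity, this segment misses the $x_1$-axis. If $i$ is even and $j$ is odd, it crosses the axis at $x_1=i-j$. This crossing lies in the relative interior of $\operatorname{conv}\rho$ if $|i-j|=1$, and outside $\operatorname{conv}\rho$ otherwise. Thus $\partial\sigma_T$ meets $\operatorname{conv}\rho$ in exactly one point.

For $T^+$, the same computation gives the segment $\zeta_1\zeta_3$ and the upward rays from $\zeta_1$ and $\zeta_3$. For $T^-$, it gives the segment $\zeta_2\zeta_4$ and the downward rays from $\zeta_2$ and $\zeta_4$. In both cases the axis is crossed at $-1$ and at $3$, so again exactly one point lies in $\operatorname{conv}\rho$.

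In each case, this point is in the relative interior of an $(m-1)$-face, and it is the only point of that face in $A$. The intersection is therefore transversal. By (L1), we have $\operatorname{lk}(\partial\sigma_T,\partial\rho)=1$ for all $T\in\mathcal T$.

*Step 2: Forcing the linking.* Take a geometric embedding of $G$ in general position. Apply an invertible affine map that moves its vertices $\rho$ to the positions from Step 1. By Lemma 3, $\operatorname{lk}(\partial\sigma_0,\partial\rho)=1$.

We claim that for each $T\in\mathcal T$ there is a simplicial $m$-chain $C_T$, possibly with additional vertices in $\mathbb R^{2m}$, such that

$$\partial C_T=\partial\sigma_T+\partial\sigma_0\quad\text{and the hull of every face of }C_T\text{ avoids }\partial\rho.\tag{2}$$

These hulls may be degenerate and may intersect each other.

For $T\in\mathcal T_0$, fact (L3) gives a singular chain with this boundary in the open set $\mathbb R^{2m}\setminus\partial\rho$. Subdivide it barycentrically until each of its simplices can be replaced, within this open set, by the affine simplex with the same vertices. The result bounds an iterated subdivision of $\partial\sigma_T+\partial\sigma_0$. The standard chain homotopy between an affine cycle and its subdivision consists of affine simplices inside the support of the cycle. Adding it gives an affine chain with the unsubdivided boundary. Now forget the order of the vertices and drop simplices with a repeated vertex. This is a chain map, so we obtain (2).

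For $T^\pm$, choose $w^\pm\in\mathbb R^{2m}$ close to $q^\pm$. The chain $D(\beta^\pm;v^\pm,w^\pm)$ lies close to $\partial\sigma_{T^\pm}$, so it avoids $\partial\rho$. By (1) and (L2), the cycle $\partial(\beta^\pm\cup\{w^\pm\})$ has linking number $1$ with $\partial\rho$. Apply the previous paragraph to this cycle and add $D(\beta^\pm;v^\pm,w^\pm)$. This proves the claim.

Let $M_0$ be the complex generated by $G$, the spheres $\partial\sigma_T$, and the faces of the chains $C_T$. None of its faces contains both $v^+$ and $v^-$. Perturb the vertices in $\mathbb R^{2m}$ so that any $2m+1$ vertices other than $v^-$ are linearly independent in $\mathbb R^{2m+1}$. If the perturbation is small, then $G$ remains embedded and (2) remains true.

*Step 3: Removing crossings.* Consider two different faces $F,F'$ of $M_0$. A common point of their hulls gives an equality between a nonnegative combination of $F$ and one of $F'$. There are three cases.

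- One face contains $v^+$ and the other contains $v^-$. The set $(F\cup F')\setminus\{v^-\}$ is linearly independent. Since $v^-=-v^+$, the coefficients of $v^+$ and $v^-$ sum to zero, so both vanish. The point lies in the hull of $F\cap F'$.
- The first case does not apply, and $|F\cup F'|\le2m+1$. Then $F\cup F'$ is linearly independent, and the point again lies in the hull of $F\cap F'$.
- Otherwise, $F$ and $F'$ are disjoint $m$-faces. Their vertices have a unique linear dependence up to scaling, and all its coefficients are nonzero. So the common point is unique and lies in the relative interior of both hulls.

We call a point of the third kind a *crossing*. Every crossing lies in $\mathbb R^{2m}$. No crossing lies on $\partial\rho$, by (2) and because $G$ is embedded.

Make each crossing a new vertex, shared by all faces through it. Subdivide every $m$-face by successive stellar subdivisions at the crossings in its interior. This leaves all faces of dimension less than $m$ unchanged. Call the resulting complex $M$. By the case distinction, the hulls of two faces of $M$ meet only in the hull of their common vertices. This proves (b).

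The complex $M$ contains $\partial\rho$, $\partial\sigma_0$ and all $\partial\sigma_T$ without subdivision. It also contains a subdivision of $G$ and a subdivision of each $C_T$, and the latter uses no vertex of $\rho$. In any topological embedding of $M$, Lemma 3 gives $\operatorname{lk}(\partial\sigma_0,\partial\rho)=1$, and the image of $C_T$ avoids that of $\partial\rho$. Now (a) follows from (L2). ∎

The complex $M$ depends only on $m$. It is therefore a constant of the reduction, and its size plays no role.

## 5 Hardness – Proof of Theorem 1

Let $H=(V,E)$ be a hypergraph. We construct an $m$-complex $K(H)$ as follows. Start with the vertices of $V$ and with disjoint copies $M_e$ of $M$, one for each $e\in E$. A subscript $e$ marks the parts of $M_e$. For every $p\in V$ and $e\in E$, add the faces of

$$D(\beta_e^+;v_e^+,p)\ \text{ if }p\in e,\qquad\qquad D(\beta_e^-;v_e^-,p)\ \text{ if }p\notin e,$$

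together with their subsets. We say that $p$ is *attached* to $v_e^+$ or $v_e^-$, respectively. Let $K_e$ consist of $M_e$ and the faces added for $e$. The construction takes polynomial time.

**Lemma 6.** *If $H$ is representable by halfspaces in $\mathbb R^{2m}$, then $K(H)$ has a geometric embedding in $\mathbb R^{2m}$.*

*Proof.* We find a placement in which disjoint $m$-faces have disjoint convex hulls. By Lemma 1, a small perturbation into general position is then a geometric embedding.

*A single gadget.* Place $M_e$ as in Lemma 5(b). For the moment, put each $p\in V$ at the position $q^\pm$ of the twin to which it is attached. An $m$-face $F$ of $K_e$ that contains $p$ also contains that twin. Hence every $m$-face $F$ of $K_e$ has the same hull as the face $F\setminus V$ of $M_e$. It follows that disjoint $m$-faces of $K_e$ have disjoint hulls.

By continuity, there are open neighborhoods $N^\pm$ of $q^\pm$ in $S$ such that this remains true whenever $v_e^\pm$ and the vertices attached to it lie anywhere in $N^\pm$. Move $v_e^\pm$ to a point of $N^\pm\cap\mathbb R^{2m}$. We call the resulting placement of $M_e$ in $\mathbb R^{2m}$ its *standard placement*.

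*Flattening the gadgets.* Take a representation of $H$ in which no vertex lies on a bounding hyperplane. For each $e$, choose a point $a_e$ on its hyperplane and a normal vector $n_e$ such that

$$\langle n_e,p-a_e\rangle>0\ \text{ for }p\in e,\qquad \langle n_e,p-a_e\rangle<0\ \text{ for }p\in V\setminus e.$$

These inequalities are strict. We may thus assume that the points of $V$ and the points $a_e$ are together in general position.

Choose an invertible linear map of $\mathbb R^{2m}$ whose second coordinate function is $\langle n_e,\cdot\rangle$. Multiply this coordinate function by a large positive number, and call the result $B_e$. If the number is large enough, the direction of $B_e(p-a_e)$ lies in $N^+$ for all $p\in e$, and in $N^-$ for all $p\in V\setminus e$.

For $\varepsilon>0$, place $M_e$ as the image of its standard placement under

$$\varphi_e(x)=a_e+\varepsilon B_e^{-1}x.$$

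As $\varepsilon\to0$, the point $\varphi_e^{-1}(p)=B_e(p-a_e)/\varepsilon$ converges in $S$ to the direction of $B_e(p-a_e)$. For small $\varepsilon$, it therefore lies in the required neighborhood $N^\pm$. Hence disjoint $m$-faces of $K_e$ have disjoint convex hulls.

*Different gadgets.* Let $F\in K_e$ and $F'\in K_{e'}$ be disjoint $m$-faces with $e\ne e'$. Each contains at most one vertex of $V$. As $\varepsilon\to0$, the convex hull of $F$ converges to the point $a_e$ or to a segment $a_ep$. Likewise, that of $F'$ converges to $a_{e'}$ or to a segment $a_{e'}p'$. If both limits are segments, then $p\ne p'$.

The two limits are thus spanned by disjoint sets with at most four points in total. These points are affinely independent, so the limits are disjoint. The convex hulls of $F$ and $F'$ are therefore disjoint for small $\varepsilon$. ∎

We prove the converse in a form that also covers odd dimensions. The *cone* $cK$ over a complex $K$ has one new vertex $c$, and its faces are the sets $F$ and $F\cup\{c\}$ for $F\in K$.

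**Lemma 7.** *Suppose that $V\in E$. If $cK(H)$ has a geometric embedding in $\mathbb R^{2m+1}$, then $H$ is representable by halfspaces in $\mathbb R^{2m}$.*

*Proof.* By Lemma 1, we may assume that the embedding is in general position, with $c$ at the origin. Then any $2m+1$ vertices of $K(H)$ are linearly independent. Since the cone is embedded, radial projection gives a topological embedding of $K(H)$ in $S$.

Fix $e\in E$ and omit the subscript $e$ for the parts of $M_e$. The set $\rho\cup Y$ has exactly $2m$ vertices. Let $f_e$ be a nonzero linear function that vanishes on it. By general position, $f_e$ vanishes on no other vertex of $K(H)$.

*Claim.* Let $T$ be a triple of vertices outside $\rho\cup Y$ such that $\partial(Y\cup T)$ is a subcomplex of $K(H)$ with linking number $1$ with $\partial\rho$. Then $f_e$ takes both signs on $T$.

Suppose not, say $f_e>0$ on $T$. Since $\rho\cup Y$ is linearly independent, some linear function $g$ equals $1$ on $Y$ and $-1$ on $\rho$. For small $\delta>0$, the function $f_e+\delta g$ is positive on $Y\cup T$ and negative on $\rho$. The two spheres then lie in opposite open hemispheres, which contradicts (L2). This proves the claim.

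By Lemma 5(a), the claim applies to all $T\in\mathcal T_0$. We use Lemma 4, with the signs of $f_e$ as colors. After possibly replacing $f_e$ by $-f_e$, we obtain

$$f_e(z_1),\,f_e(z_3)<0<f_e(z_2),\,f_e(z_4).$$

Now let $p\in e$. The chain $D(\beta^+;v^+,p)$ belongs to $K(H)$ and uses no vertex of $\rho$, so its image avoids $\partial\rho$. By (1), (L2) and Lemma 5(a),

$$\operatorname{lk}\bigl(\partial(Y\cup\{z_1,z_3,p\}),\partial\rho\bigr)=\operatorname{lk}(\partial\sigma_{T^+},\partial\rho)=1.$$

The claim applied to $\{z_1,z_3,p\}$ gives $f_e(p)>0$. For $p\in V\setminus e$, the same argument with $\{z_2,z_4,p\}$ gives $f_e(p)<0$.

In particular, $f_V$ is positive on all of $V$. Scale each $p\in V$ by $1/f_V(p)$. This moves it into the affine hyperplane $\{f_V=1\}\cong\mathbb R^{2m}$ and preserves all signs. On this hyperplane, the inequality $f_e\ge0$ selects exactly the vertices of $e$. It defines a halfspace unless $f_e$ is constant there. In that case $e\in\{\emptyset,V\}$, and a suitable halfspace exists anyway. ∎

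*Proof of Theorem 1.* Membership is Lemma 2. For hardness, let $m=\lfloor d/2\rfloor\ge2$. We reduce from the problem in Theorem 3 with $n=2m$. Adding the hyperedge $V$ does not affect representability, so assume $V\in E$. Consider three statements:

1. $H$ is representable by halfspaces in $\mathbb R^{2m}$.
2. $K(H)$ has a geometric embedding in $\mathbb R^{2m}$.
3. $cK(H)$ has a geometric embedding in $\mathbb R^{2m+1}$.

The first implies the second by Lemma 6. The second implies the third, by placing $c$ outside a hyperplane that contains $K(H)$. The third implies the first by Lemma 7. So all three are equivalent.

Let $L=K(H)$ if $d$ is even, and let $L=cK(H)$ if $d$ is odd. Then $L$ has dimension $\lceil d/2\rceil\le k$. The reduction outputs the disjoint union of $L$ and a $k$-simplex. Since $k\le d$, this $k$-complex has a geometric embedding in $\mathbb R^d$ exactly if $L$ does. ∎

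## 6 Hardness for Restricted Inputs – Proof of Theorem 2

**Lemma 8.** *For every hypergraph $H$ with $E\neq\emptyset$, the complex $K(H)$ has a PL embedding in $\mathbb R^{2m}$.*

*Proof.* A hypergraph with a single hyperedge is representable by halfspaces. By Lemma 6, each $K_e$ therefore has a geometric embedding. Place these embeddings far apart, and call their union $K'$. It contains a copy $p_e$ of each $p\in V$ for every $e\in E$. The complex $K(H)$ arises by identifying the copies of each $p$.

For each $p$, choose a generic new point and join it to all copies $p_e$ by segments. Since $1+m<2m$, the resulting trees are pairwise disjoint and meet $K'$ only in the points $p_e$.

Triangulate a large cube so that $K'$ and the trees lie in its interior and are triangulated by subcomplexes. The second derived neighborhoods $R_p$ of the trees are disjoint. They are PL balls, because trees are collapsible [11, Chapter 3]. The ball $R_p$ meets $K'$ in a disjoint union of cones with apexes $p_e$, and the bases of these cones form $K'\cap\partial R_p$.

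A PL ball is a cone over its boundary. Inside $R_p$, we can thus replace these cones by a single cone over $K'\cap\partial R_p$. Doing so for all $p$ gives a PL embedding of $K(H)$. ∎

**Lemma 9.** *Fix $k\le d$. From a complex $L$ of dimension at most $k$, one can compute in polynomial time a pure $k$-complex that has a geometric embedding in $\mathbb R^d$ exactly if $L$ does.*

*Proof.* Enlarge each maximal face $F$ to a $k$-face $F\cup W_F$, where the sets $W_F$ are disjoint sets of new vertices. The new complex contains $L$, which gives one implication.

Conversely, take a geometric embedding of $L$ and put all vertices of $W_F$ at the barycenter of $F$. For $X\subseteq F$ and $W\subseteq W_F$, we have

$$\operatorname{conv}(X\cup W)\subseteq\operatorname{conv}X\ \cup\ \operatorname{relint}\operatorname{conv}F.$$

Since $F$ is maximal, its relative interior meets no other face of $L$. So two disjoint faces of the new complex have disjoint convex hulls, unless both lie in the same set $F\cup W_F$.

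Now perturb slightly into general position. Each set $F\cup W_F$ becomes affinely independent, which settles the remaining pairs. By Lemma 1, we have a geometric embedding. ∎

*Proof of Theorem 2.* The cone over a PL embedding in $\mathbb R^{2m}$ is a PL embedding in $\mathbb R^{2m+1}$. By Lemma 8, every complex produced in the proof of Theorem 1 thus has a PL embedding in $\mathbb R^d$. This proves the first part. For the second, apply Lemma 9 to the complex $L$ from that proof. ∎

## 7 Future directions

Our complexes are far from being manifolds, since an $(m-1)$-face may lie in many $m$-faces. It would be interesting to know the complexity of geometric embeddability for closed triangulated surfaces in $\mathbb R^3$ and $\mathbb R^4$. Orientable surfaces with no geometric embedding in $\mathbb R^3$ are known to exist [3]. One may also ask whether Theorem 1 holds when every vertex lies in a bounded number of faces. Finally, our reduction distinguishes dimension $d$ from dimension at least $d+1$. We do not know how well the smallest dimension that admits a geometric embedding can be approximated.
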